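\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ad}{\mathbf{A}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\ppp}{\mathfrak{p}}
\newcommand{\qqq}{\mathfrak{q}}
\newcommand{\ddd}{\mathfrak{d}}
\newcommand{\AAA}{\mathfrak{A}}
\newcommand{\DDD}{\mathfrak{D}}
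\newcommand{\PPP}{\mathfrak{P}}
\newcommand{\www}{\mathfrak{W}}
\newcommand{\norm}{\mathfrak{N}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\vv}{\mathbf{v}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Divisors of binary forms and potential density]
{Divisors of binary forms and potential density of rational points on fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is a long-standing problem whether every conic bundle over the projective plane has a Zariski dense set of points over some number field. We prove this, together with the potential Hilbert property, for every conic bundle over $\PP^r$ whose discriminant is a union of hypersurfaces of degree at most $3$, however many there are. The same holds for all rationally connected fibrations with such a degenerate locus whose fibres satisfy Colliot-Th\'el\`ene's conjecture, for instance fibrations into homogeneous spaces with connected stabilisers. The analytic input is an upper bound for the number of divisors of almost prime values of binary forms that lie in a given ray class. It holds over any number field, with a constant independent of the coefficients of the forms. It also yields lower bounds for almost all generalised divisor sums, in the sense of Frei and Sofos, formed from arbitrarily many forms of degree at most $3$.
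\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to find rational points on conic bundles, and on more general fibrations, whose degenerate locus has arbitrarily large degree. We do so by studying the divisors of values of binary forms over number fields.

\subsection{Divisor sums and conic bundle surfaces}
Let $k$ be a number field. Frei and Sofos \cite{FS} introduced \emph{generalised divisor sums}, which have the shape
\begin{equation}\label{eq:gds}
\sum_{(s,t)}\ \prod_{i=1}^n\ \sum_{\ddd\mid F_i(s,t)}\left(\frac{G_i(s,t)}{\ddd}\right)
\end{equation}
for binary forms $F_i,G_i$ over $k$. The \emph{complexity} of \eqref{eq:gds} is the total degree of those $F_i$ modulo which $G_i$ is not a square. They conjectured a lower bound of the expected order and proved it in complexity at most $3$, by carrying the lattice method of Daniel \cite{Dan} over to number fields. The summands detect the soluble fibres of a conic bundle over $\PP^1$. By work of Frei, Loughran and Sofos \cite{FLS}, the conjecture implies that such a surface has a Zariski dense set of rational points as soon as one smooth fibre is soluble.

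Little is known in large complexity. Browning and Sofos \cite{BS} treated the sums of complexity $4$ attached to quartic del Pezzo surfaces over $\Q$. Koll\'ar and Mella \cite{KM} proved that conic bundles with a rational point and at most $7$ singular fibres are unirational. Additive combinatorics handles any number of \emph{linear} forms; see Browning, Matthiesen and Skorobogatov \cite{BMS} and Harpaz, Skorobogatov and Wittenberg \cite{HSW} over $\Q$, and Kai \cite{Kai} over number fields. Achenjang and Woo \cite{AW} allow one quadratic form in addition. In another direction, the Hasse principle is known for almost all diagonal conic bundles over $\Q$ \cite{FS2}.

\subsection{Potential density}
A variety $V$ over $k$ has \emph{potentially dense} rational points if $V(K)$ is Zariski dense for some finite extension $K/k$. It has the \emph{potential Hilbert property} if, for some such $K$, the set $V(K)$ is not thin in the sense of \cite[\S3.1]{SerreT}. Both properties are expected for all rationally connected varieties, see Campana \cite{Cam} and Corvaja and Zannier \cite{CZ}.

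For conic bundle surfaces there is nothing to prove, as they become rational over a finite extension. Conic bundles over $\PP^2$ are a basic open case. The usual ways of proving potential density are unirational parametrisations and elliptic fibrations, as in \cite{HT,BT,ChT}. Unirationality is known when the discriminant has degree at most $8$ \cite{KM} and for special examples of higher degree \cite{MM}, but it is expected to fail in general. The results of Koll\'ar \cite{Kol} and of Diller, Ji and Riedl \cite{DJR} indicate that neither method will cope with discriminants of large degree.

Our approach is analytic. We restrict the fibration to the lines through a point of the base. The fields that split the resulting surfaces vary with the line, so no single extension makes them all rational. Instead, we keep the point of the base in $k$ and look for a point on its fibre over a large abelian extension $K$ of $k$. Away from a finite set, local solubility can then only fail at primes whose Frobenius elements lie in a small subset of $\Gal(K/k)$, and such primes can be removed by a sieve. The essential point is that one field $K$ serves for all the lines at once.

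\subsection{The set-up}
Throughout, $k$ is a number field of degree $m$ with ring of integers $\OO$.

\subsubsection{\textbf{Fibrations}}
A scheme over a field is \emph{split} if it has a non-empty geometrically integral open subscheme. Let $T$ be a smooth geometrically integral variety over $k$. By a \emph{fibration} over $T$ we mean a dominant projective morphism $\pi:V\to T$, where $V$ is smooth and geometrically integral and the geometric generic fibre is rationally connected. A prime divisor of $T_{\bar k}$ is \textbf{degenerate} if the fibre above its generic point is not split. For a conic bundle, the degenerate divisors are components of the discriminant.

A smooth projective variety $Z$ over a number field satisfies \textbf{(CT)} if $Z(K)$ is dense in the Brauer--Manin set $Z(\Ad_K)^{\Br}$ for every finite extension $K$ of that field. Colliot-Th\'el\`ene has conjectured this for all rationally connected $Z$. Borovoi \cite{Bor} proved it for smooth projective models of homogeneous spaces of connected linear groups with connected geometric stabilisers. These include conics, quadrics, Severi--Brauer varieties and torsors under tori. It also holds for Ch\^atelet surfaces \cite{CTSSD}. We say that $\pi$ has \emph{(CT) fibres} if the fibres above the closed points of some dense open subset of $T$ satisfy (CT).

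\subsubsection{\textbf{Systems of binary forms}}\label{s:systems}
Let $N\geq1$. By an \emph{$N$-system} we mean a collection of $n\geq1$ forms $F_1,\dots,F_n\in\OO[s,t]$, irreducible over $k$ and coprime in pairs, with $F_i(1,0)\neq0$, whose degrees $d_i$ satisfy
\[
d_i\leq3\qquad\text{and}\qquad d_1+\dots+d_n\leq N .
\]
We put $F:=F_1\cdots F_n$, fix a root $\theta_i$ of $F_i(s,1)$ and let $k_i:=k(\theta_i)$. Let $S_{\mathrm{bad}}$ consist of the prime ideals that divide $F(1,0)$, or divide the discriminant of $F(s,1)$, or have norm at most $2N$.

\subsubsection{\textbf{Regular triplets}}
Following \cite{FS}, we record local conditions in a triplet $\cP=(\DD,(\sigma,\tau),\www)$. Here $\DD=\prod_{v\mid\infty}\DD_v$ is a product of compact balls $\DD_v\subset k_v^2$ of positive radius, $(\sigma,\tau)\in\OO^2$, and $\www$ is a non-zero ideal. We call $\cP$ \textbf{regular} if all primes of $S_{\mathrm{bad}}$ divide $\www$, the form $F$ has no zero on any $\DD_v$, and
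\[
v_\ppp(F_i(\sigma,\tau))<v_\ppp(\www)\qquad\text{for all }i\text{ and all }\ppp\mid\www .
\]
For $X\geq1$ let
\[
M(\cP,X):=\{\x=(s,t)\in\OO^2\cap X^{1/m}\DD\ :\ \x\equiv(\sigma,\tau)\bmod\www\}.
\]
Let $M^*(\cP,X)$ be the subset on which every prime factor of $s\OO+t\OO$ divides $\www$. If $\cP$ is regular, then $s\OO+t\OO=\sigma\OO+\tau\OO+\www$ on this subset.

We write $a^\flat$ for the part prime to $\www$ of the ideal generated by $a$. For $\x\in M^*(\cP,X)$ we define the integral ideal
\[
\AAA_i(\x):=(s-\theta_it)^\flat
\]
of $k_i$. Its norm to $k$ is $F_i(\x)^\flat$. A divisor of $\AAA_i(\x)$ is \emph{proper} if it is neither $(1)$ nor $\AAA_i(\x)$.

\subsection{The potential Hilbert property for fibrations}
Our main result places no restriction on the number of degenerate divisors, on their position, or on the way in which the fibres degenerate.

\begin{theorem}\label{thm:main}
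Let $\pi:V\to\PP^r_k$ be a fibration with (CT) fibres, all of whose degenerate divisors have degree at most $3$. Then $V$ has the potential Hilbert property. In particular, its rational points are potentially dense.
\end{theorem}

\begin{corollary}\label{cor:conic}
Let $f_1,f_2,f_3\in k[u_1,\dots,u_r]$ be non-zero polynomials whose irreducible factors over $\bar k$ have degree at most $3$. Then the conic bundle
\[
f_1x^2+f_2y^2+f_3z^2=0
\]
over the open set $f_1f_2f_3\neq0$ has the potential Hilbert property. So does every conic bundle, and every Severi--Brauer bundle, over $\PP^r_k$ whose discriminant is a union of hypersurfaces of degree at most $3$.
\end{corollary}

Theorem \ref{thm:main} is a special case of the following statement about more general bases.

\begin{theorem}\label{thm:base}
Let $B$ be a smooth geometrically integral variety over $k$ and let $\pi:V\to B\times\PP^1$ be a fibration with (CT) fibres. Assume that
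\begin{enumerate}
\item the morphism $V\to B$ has a rational section over $\bar k$,
\item every degenerate divisor that dominates $B_{\bar k}$ has degree at most $3$ over it.
\end{enumerate}
If $B$ has potentially dense rational points, or the potential Hilbert property, then so does $V$.
\end{theorem}

When $B$ is a curve, (1) is automatic by the theorem of Graber, Harris and Starr \cite{GHS}. We thus obtain potential density for all conic bundles over ruled surfaces of irregularity at most $1$ whose discriminant consists of fibres, sections, bisections and trisections. These curves may have any genus.

\begin{remark}
Our results fall short of the two problems from which we started. We do not prove the conjecture of Frei and Sofos in any new case, and we do not prove potential density for arbitrary conic bundles. The bound $3$ on the degrees enters because we have to count divisors of $F_i(\x)$ of norm up to $X^{d_i/2}$, while Daniel's method stops short of $X^2$.
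\end{remark}

\subsection{Plan of the paper and further results}
In \S\ref{s:prelim} we collect estimates for lattice points and for sums over ideals. In \S\ref{s:reduction} we reduce Theorems \ref{thm:main} and \ref{thm:base} to the following result about fibrations over $\PP^1$. Here $H$ is the height on $\PP^1(k)$ relative to $k$, so that about $X^2$ points have height at most $X$.

\begin{theorem}\label{thm:line}
For every $N\geq1$ there is $\epsilon_0=\epsilon_0(k,N)>0$ with the following property. Let $Y\to\PP^1_k$ be a fibration with $Y(\Ad_k)\neq\emptyset$, and let $e\geq1$. Let $c_1,\dots,c_n$, with $n\geq1$, be distinct closed points of degree at most $3$ and of total degree at most $N$. Assume that the fibres above all other closed points are split, and that each $Y_{c_i}$ becomes split over a Galois extension of $k(c_i)$ of degree dividing $e$.

Let $K/k$ be a finite abelian extension such that the elements of order not divisible by $e$ make up a proportion at most $\epsilon_0$ of $\Gal(K/k)$. Then, as $X\to\infty$,
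\[
\#\{c\in\PP^1(k)\ :\ H(c)\leq X,\ Y_c\text{ is smooth},\ Y_c(\Ad_K)\neq\emptyset\}\gg\frac{X^2}{(\log X)^n}.
\]
\end{theorem}

For conic bundles we may take $e=2$. Hence there is $j=j(k,N)$ such that every conic bundle surface as in the theorem has Zariski dense $K$-points, for \emph{every} abelian extension $K/k$ of degree divisible by $2^j$. One can take $K$ linearly disjoint from the splitting fields of the singular fibres, in which case the complexity does not drop over $K$.

Theorem \ref{thm:line} rests on our main analytic result, proved in \S\ref{s:divisors}. It says that divisors of almost prime values cannot concentrate in a ray class. We write $[\DDD]$ for the Artin symbol of an ideal $\DDD$.

\begin{theorem}\label{thm:div}
For every $N\geq1$ there are $\eta\in(0,1)$ and $C\geq1$, depending only on $k$ and $N$, such that the following holds for every $N$-system and every regular triplet $\cP$. The set
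\[
\cS(X):=\{\x\in M^*(\cP,X)\ :\ \norm F(\x)^\flat\text{ has no prime factor }p<X^\eta\}
\]
satisfies $\#\cS(X)\gg X^2(\log X)^{-n}$ as $X\to\infty$.

Moreover, let $L/k_i$ be a finite abelian extension, unramified outside $\www$, such that the symbol $[\AAA_i(\x)]\in\Gal(L/k_i)$ is the same for all $X\geq1$ and $\x\in M^*(\cP,X)$. Then, for all sufficiently large $X$ and all $g\in\Gal(L/k_i)$,
\[
\#\{(\x,\DDD)\ :\ \x\in\cS(X),\ \DDD\text{ is a proper divisor of }\AAA_i(\x),\ [\DDD]=g\}\leq\frac{C\,\#\cS(X)}{[L:k_i]} .
\]
\end{theorem}

The closest earlier results are those of Irving \cite{Irv} and Shute \cite{Shu} on the Hasse principle for norm equations over $\Q$. They sieve values of binary forms by a set of primes of small density, and Shute allows arbitrarily many factors of degree at most $3$. The idea of controlling a large prime factor through the residue class of its cofactor comes from Irving's work, and the treatment of lattices goes back to Daniel \cite{Dan} and to \cite{FS}. Our contributions are the application to potential density, a form of the sieve estimate that is valid over all number fields and for all abelian extensions, and its use in the next theorem.

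That theorem concerns the sums \eqref{eq:gds} and involves no extension of the ground field. For forms $G_i\in\OO[s,t]$ of even degree, let
\[
D(G_1,\dots,G_n;X):=\sum_{\x\in M^*(\cP,X)}\ \prod_{i=1}^n\ \sum_{\ddd\mid F_i(\x)^\flat}\left(\frac{G_i(\x)}{\ddd}\right).
\]

\begin{theorem}\label{thm:sums}
For every $N\geq1$ there is $A=A(k,N)$ such that the following holds for every $N$-system and every regular triplet $\cP$. For each $i$ let $\cG_i$ be a finite non-empty set of forms $G\in\OO[s,t]$ of even degree, whose values $G(\theta_i,1)$ are non-zero and distinct modulo $k_i^{\times2}$. For all $G\in\cG_i$, assume that every prime factor of $2\res(F_i,G)$ divides $\www$, and that
\begin{equation}\label{eq:adm}
\left(\frac{G(\x)}{F_i(\x)^\flat}\right)=1\qquad\text{for all }X\geq1\text{ and }\x\in M^*(\cP,X).
\end{equation}
Then, for each sufficiently large $X$, the bound
\[
D(G_1,\dots,G_n;X)\geq\#\cS(X)\gg X^2(\log X)^{-n}
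\]
holds for all tuples in $\cG_1\times\dots\times\cG_n$ apart from a proportion at most $A\sum_i1/\#\cG_i$.
\end{theorem}

Condition \eqref{eq:adm} is the admissibility condition of \cite{FS}. The exceptional tuples may depend on $X$, and the bound is smaller than the conjectured one by a power of $\log X$. It suffices for Zariski density.

\begin{corollary}\label{cor:torsor}
Take an $N$-system in which each $F_i(1,0)$ is a square in $k$. Let $\cG_i\subset\OO\smallsetminus\{0\}$ be finite non-empty sets, with the elements of $\cG_i$ distinct modulo $k_i^{\times2}$. Then the variety
\[
y_i^2-a_iz_i^2=F_i(s,t)\neq0\qquad(1\leq i\leq n)
\]
has Zariski dense $k$-points for all $(a_i)\in\prod_i\cG_i$ apart from a proportion at most $A\sum_i1/\#\cG_i$.
\end{corollary}

Theorems \ref{thm:line} and \ref{thm:sums} and Corollary \ref{cor:torsor} are deduced from Theorem \ref{thm:div} in \S\ref{s:final}.

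\begin{notation}
The letter $p$ denotes a rational prime, $\ppp$ a prime ideal of $\OO$, and $\PPP$ a prime ideal of some $k_i$. We write $\norm$ for the absolute norm. We view $\OO^2$ as a lattice in $(k\otimes\R)^2=\R^{2m}$, with Euclidean norm $\|\cdot\|$, and we put $R:=X^{1/m}$. Implied constants, and the meaning of ``sufficiently large'', may depend on all the fixed data, such as the forms, the triplet and the fields. The constants $\eta$, $C$, $A$ and $\epsilon_0$ depend on $k$ and $N$ only.
\end{notation}

\section{Preliminaries}\label{s:prelim}

In this section we fix an $N$-system and a regular triplet $\cP$.

\subsection{Counting lattice points}
For an $\OO$-submodule $\Lambda\subset\OO^2$ of finite index, let $\lambda(\Lambda)$ and $\mu(\Lambda)$ be its first and its last successive minimum.

\begin{lemma}\label{lem:lattice}
The following hold uniformly in $\Lambda$, with $\lambda=\lambda(\Lambda)$ and $\mu=\mu(\Lambda)$.
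\begin{enumerate}
\item We have $\lambda\mu\ll[\OO^2:\Lambda]^{1/m}$.
\item There are $O\big((1+R/\lambda)^m(1+R/\mu)^m\big)$ points of $\Lambda$ in $R\DD$.
\item If $q$ is a positive integer with $q\mu\leq R$, then the number of points in $R\DD$ of any coset of $q\Lambda$ is
\[
\frac{X^2\vol\DD}{\det(q\Lambda)}\Big(1+O\Big(\frac{q\mu}{R}\Big)\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda_1\leq\dots\leq\lambda_{2m}$ be the successive minima. Among $m+1$ vectors of $\Lambda$ that are independent over $\Q$, two are independent over $k$. Multiplying these two by an integral basis of $\OO$ gives $2m$ independent vectors of $\Lambda$. Hence $\lambda_j\gg\mu$ for $j>m$, while $\lambda_j\geq\lambda$ for all $j$. Now (1) follows from Minkowski's second theorem, and (2) from the standard upper bound $O(\prod_j(1+R/\lambda_j))$.

The lattice $q\Lambda$ has a fundamental domain of diameter $O(q\mu)$. The points within that distance of the boundary of the convex body $R\DD$ form a set of volume $O(q\mu R^{2m-1})$. This gives (3).
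\end{proof}

An ideal $\DDD$ of $\OO_{k_i}$ will be called \emph{linear} if it is prime to $\www$ and the map $\OO\to\OO_{k_i}/\DDD$ is surjective. Since $\theta_i$ is integral away from $\www$, we may then define
\[
\Lambda(\DDD):=\{(s,t)\in\OO^2\ :\ s\equiv\theta_it\bmod\DDD\}.
\]
This is an $\OO$-submodule of index $\norm\DDD$.

\begin{lemma}\label{lem:ideals}
Let $\x\in M^*(\cP,X)$. Every divisor $\DDD$ of $\AAA_i(\x)$ is linear and satisfies $\x\in\Lambda(\DDD)$. The norm from $k_i$ to $k$ is a bijection from the divisors of $\AAA_i(\x)$ to those of $F_i(\x)^\flat$, and corresponding divisors have the same residue ring.
\end{lemma}

\begin{proof}
Let $\ppp\nmid\www$. As $\ppp\notin S_{\mathrm{bad}}$, the integral closure in $k_i$ of the local ring $\OO_{(\ppp)}$ is $\OO_{(\ppp)}[\theta_i]$. If $\ppp\nmid F_i(\x)$, then $s-\theta_it$ is a unit in this ring. If $\ppp\mid F_i(\x)$, then $\ppp\nmid t$, because $\ppp\nmid F_i(1,0)$ and $\ppp$ does not divide both $s$ and $t$. Hence
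\[
\OO_{(\ppp)}[\theta_i]/(s-\theta_it)=\OO_{(\ppp)}/(F_i(\x)).
\]
It follows that $\OO/F_i(\x)^\flat\to\OO_{k_i}/\AAA_i(\x)$ is an isomorphism, which implies all the claims.
\end{proof}

We call a linear ideal $\DDD$ \emph{balanced} if $\mu(\Lambda(\DDD))\leq R^{4/5}$. The next lemma is where we need $d_i\leq3$.

\begin{lemma}\label{lem:skew}
Fix $\epsilon>0$. There are $O(X^{19/10+\epsilon})$ pairs $(\x,\DDD)$ in which $\DDD$ is an unbalanced linear ideal of $k_i$ with $\norm\DDD\ll X^{d_i/2}$ and $\x\in\Lambda(\DDD)\cap R\DD$.
\end{lemma}

\begin{proof}
If $d_i=1$, then Lemma \ref{lem:lattice}(1) gives $\mu(\Lambda(\DDD))\ll R^{1/2}$, so there are no such pairs for large $X$.

Let $d_i\in\{2,3\}$ and let $\vv=(v_1,v_2)$ be a shortest non-zero vector of $\Lambda(\DDD)$. By Lemma \ref{lem:lattice}(1) we have $\|\vv\|\ll R^{3/2-4/5}=R^{7/10}$. By Lemma \ref{lem:lattice}(2), the number of $\x$ belonging to $\DDD$ is
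\[
\ll(R/\|\vv\|)^mR^{m/5}=X^{6/5}\|\vv\|^{-m}.
\]
Since $\theta_i\notin k$, we have $v_1-\theta_iv_2\neq0$. The ideal $\DDD$ divides $(v_1-\theta_iv_2)^\flat$, which has norm $X^{O(1)}$. Thus each $\vv$ arises from $O(X^\epsilon)$ ideals $\DDD$. The number of pairs is therefore
\[
\ll X^{6/5+\epsilon}\sum_{\substack{\vv\in\OO^2\\0<\|\vv\|\ll R^{7/10}}}\|\vv\|^{-m}\ll X^{6/5+7/10+\epsilon}.\qedhere
\]
\end{proof}

\subsection{Sums over ideals with a given Artin symbol}

\begin{lemma}\label{lem:artin}
Let $L/k_i$ be a finite abelian extension with group $\Gamma$, and let $0<\eta<1$. Let $\mathscr{I}$ be the set of ideals $\DDD\neq(1)$ of $\OO_{k_i}$ all of whose prime factors have norm in $[X^\eta,X^2]$. Then, for every $g\in\Gamma$,
\[
\sum_{\substack{\DDD\in\mathscr{I}\\ [\DDD]=g}}\frac1{\norm\DDD}=\frac{2/\eta-1}{\#\Gamma}+o(1)\qquad\text{as }X\to\infty .
\]
\end{lemma}

\begin{proof}
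For large $X$ the primes involved are unramified in $L$. For a character $\chi$ of $\Gamma$ we have
\[
1+\sum_{\DDD\in\mathscr{I}}\frac{\chi([\DDD])}{\norm\DDD}
=\prod_{X^\eta\leq\norm\PPP\leq X^2}\Big(1-\frac{\chi([\PPP])}{\norm\PPP}\Big)^{-1}
=\exp\Big(\sum_{X^\eta\leq\norm\PPP\leq X^2}\frac{\chi([\PPP])}{\norm\PPP}+o(1)\Big).
\]
By Chebotarev's theorem and partial summation, the last sum tends to $\log(2/\eta)$ if $\chi$ is trivial and to $0$ otherwise. The lemma follows from the orthogonality of characters.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:base}}\label{s:reduction}

Here we take Theorem \ref{thm:line} for granted. We shall use the following facts about thin sets.

\begin{itemize}
\item[(T1)] A thin subset of $\PP^1(k)$ has $O(X^{3/2}\log X)$ points of height at most $X$ \cite[\S13.1]{SerreMW}.
\item[(T2)] If $K/k$ is finite, a subset of $T(k)$ that is thin in $T(K)$ is thin in $T(k)$ \cite[Proposition 3.2.1]{SerreT}.
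\item[(T3)] If a smooth variety has a rational point and satisfies weak approximation away from finitely many places, then its set of rational points is not thin \cite[Theorem 3.5.7]{SerreT}.
\item[(T4)] Let $V\to T$ be a dominant morphism of geometrically integral varieties over $K$. Suppose that, for a non-thin set of $u\in T(K)$, the fibre $V_u$ is geometrically integral and $V_u(K)$ is not thin. Then $V(K)$ is not thin \cite[Theorem 1.1]{BFP}.
\end{itemize}

\subsection{First reductions}\label{s:first}
We begin by deducing Theorem \ref{thm:main} from Theorem \ref{thm:base}. After enlarging $k$, choose $P\in V(k)$ such that $\pi$ is smooth above a neighbourhood of $u:=\pi(P)$. Then $u$ lies on no degenerate divisor. The blow-up $T$ of $\PP^r$ at $u$ is a $\PP^1$-bundle over $\PP^{r-1}$, which is trivial over $B:=\mathbb{A}^{r-1}$. The variety $V\times_{\PP^r}T$ is smooth and birational to $V$. The point $P$ defines a section of it over the exceptional divisor, and hence over $B$. The exceptional divisor is not degenerate, and the strict transform of a hypersurface of degree $d$ avoiding $u$ has degree $d$ over $B$. Thus Theorem \ref{thm:base} applies.

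Corollary \ref{cor:conic} follows on choosing a smooth projective model that agrees with the given bundle away from its discriminant and the hyperplane at infinity.

We turn to Theorem \ref{thm:base}. We may enlarge $k$ and shrink $B$ freely. By (T2) we may therefore assume that $B(k)$ is Zariski dense, or not thin, according to the hypothesis. Let $U\subset B\times\PP^1$ be a dense open set above which $\pi$ is smooth, with rationally connected fibres that satisfy (CT) at closed points.

\begin{lemma}\label{lem:uniform}
After enlarging $k$ and shrinking $B$, there are integers $N,e\geq1$ such that, for every $b\in B(k)$, the morphism $V_b\to\PP^1$ satisfies the hypotheses of Theorem \ref{thm:line} with these $N$ and $e$.
\end{lemma}

\begin{proof}
We may assume that $V\to B$ is smooth, has geometrically integral fibres and has a section over $k$. Then $V_b(k)\neq\emptyset$ for all $b\in B(k)$. We may also assume that the complement of $U$ is a disjoint union of geometrically integral divisors $D_1,\dots,D_l$, each finite and \'etale over $B$. Let $\xi_j$ be the generic point of $D_j$.

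If $D_j$ has degree greater than $3$ over $B$, then $V_{\xi_j}$ is split over $\bar k(D_j)$ by hypothesis. After enlarging $k$ it is split over $E_j:=k(D_j)$.

For the other $j$, we apply \cite{GHS} over an algebraic closure of $k(B)$. It shows that the geometric generic fibre of $V\to B$, viewed as a fibration over $\PP^1$, has a section. As its total space is smooth, this section meets every fibre at a smooth point. Hence $V_{\xi_j}$ has a non-empty smooth locus, and so becomes split over some finite Galois extension $E_j/k(D_j)$.

We now spread out. After shrinking $B$, each $E_j$ is the function field of a finite \'etale Galois cover $D_j'\to D_j$, and the pull-back of $V$ to $D'_j$ has an open subscheme whose fibres over $D'_j$ are non-empty and geometrically integral. Put
\[
e:=\prod_j[E_j:k(D_j)],\qquad N:=1+\sum_j\deg(D_j/B).
\]
For $b\in B(k)$, let the $c_i$ be the closed points above $b$ of those $D_j$ that have degree at most $3$. If there are none, let $c_1$ be any rational point. The fibres above all other closed points are split. The residue fields of $D'_j$ above $c_i$ are Galois over $k(c_i)$, of degree dividing $e$, and they split the fibre.
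\end{proof}

\subsection{Locally soluble fibres over a single field}
The proportion of elements of $(\Z/e\Z)^j$ whose order is not divisible by $e$ is at most $\sum_{p\mid e}p^{-j}$. Fix $j$ for which this is at most $\epsilon_0(k,N)$. Let $K/k$ be an extension with group $(\Z/e\Z)^j$. For example, one may adjoin to $k$ the subfields of degree $e$ of $\Q(\zeta_\ell)$, for $j$ primes $\ell\equiv1\bmod e$ that are unramified in $k$. Define
\[
\Sigma:=\{u\in U(k)\ :\ V_u(\Ad_K)\neq\emptyset\}.
\]

\begin{lemma}\label{lem:sigma}
If $B(k)$ is Zariski dense in $B$, then $\Sigma$ is Zariski dense in $B\times\PP^1$. If $B(k)$ is not thin, then $\Sigma$ is not thin.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:uniform}, Theorem \ref{thm:line} and (T1), the set $\Sigma_b:=\{c:(b,c)\in\Sigma\}$ is not thin in $\PP^1(k)$, for every $b\in B(k)$. This proves the first claim.

Suppose that $B(k)$ is not thin but $\Sigma$ is. Then $\Sigma\subset Z(k)\cup\bigcup_if_i(W_i(k))$, where $Z$ is a proper closed subset and the $f_i:W_i\to B\times\PP^1$ are finitely many dominant, generically finite morphisms of degree at least $2$ from geometrically integral varieties. We may shrink the $W_i$ at the cost of enlarging $Z$.

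If $k(B)$ is not algebraically closed in $k(W_i)$, we may thus assume that $W_i\to B$ factors through a generically finite cover of degree at least $2$. The image of $W_i(k)$ in $B(k)$ is then thin. For every other $i$, and all $b$ in a dense open subset of $B$, the fibre $W_{i,b}$ is a geometrically integral curve of degree at least $2$ over $\PP^1$. Also, $Z_b$ is finite for all $b$ in a dense open subset. Hence $\Sigma_b$ is thin for all $b$ outside a thin subset of $B(k)$. This is a contradiction.
\end{proof}

\subsection{Removing the Brauer--Manin obstruction}
If the fibres satisfy the Hasse principle, the field $K$ is already large enough. In general we need a further extension that works for all fibres simultaneously. The following corestriction argument is in the spirit of Liang \cite{Lia}.

Let $Z$ be a smooth projective rationally connected variety over a number field, and write $\bar Z$ for its base change to an algebraic closure. Then $\Pic\bar Z$ is free of rank $\rho=b_2(Z(\C))$, and $\Br\bar Z$ is finite of order $\beta=\#H^3(Z(\C),\Z)_{\mathrm{tors}}$. Put
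\[
M_0:=\beta!\cdot\#\mathrm{GL}_\rho(\F_3),\qquad M:=\beta M_0^2 .
\]

\begin{lemma}\label{lem:brauer}
Let $Z$ as above be defined over $K$, with $Z(\Ad_K)\neq\emptyset$. Let $K\subset K'\subset K''$ be finite extensions such that $M$ divides both $[K':K]$ and $[K'':K']$. Then $Z(\Ad_{K''})^{\Br}\neq\emptyset$.
\end{lemma}

\begin{proof}
Let $E/K$ be the Galois extension cut out by the action on $\Pic\bar Z$ and $\Br\bar Z$. Finite subgroups of $\mathrm{GL}_\rho(\Z)$ embed into $\mathrm{GL}_\rho(\F_3)$, so $[E:K]$ divides $M_0$. Let $K_0:=K'\cap E$. Then $\Gal(EK'/K')=\Gal(E/K_0)$, and $[K':K_0]$ is divisible by $\beta M_0$.

As $\Pic\bar Z$ is torsion-free, both $H^1(K_0,\Pic\bar Z)$ and $H^1(K',\Pic\bar Z)$ are identified with $H^1(\Gal(E/K_0),\Pic\bar Z)$, which is killed by $M_0$. Thus restriction from $K_0$ to $K'$ is bijective on this group. Its composite with corestriction is multiplication by $[K':K_0]$, so corestriction from $K'$ to $K_0$ is zero. In the same way, $\Br\bar Z$ has the same invariants over $K_0$ and over $K'$. They are killed by $\beta$, so corestriction vanishes on them too. Hence corestriction from $K'$ to $K$ is zero on both $H^1(K',\Pic\bar Z)$ and $H^0(K',\Br\bar Z)$.

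Let $\Br_1Z$ be the kernel of $\Br Z\to\Br\bar Z$, and let $\Br_0Z$ be the image of $\Br K$. The injections
\[
\Br Z/\Br_1Z\hookrightarrow H^0(K,\Br\bar Z),\qquad\Br_1Z/\Br_0Z\hookrightarrow H^1(K,\Pic\bar Z)
\]
are compatible with corestriction. Therefore $\cores_{K'/K}$ maps $\Br Z_{K'}$ into $\Br_1Z$, and $\Br_1Z_{K'}$ into $\Br_0Z$. The same applies to $K''/K'$. It follows that $\cores_{K''/K}$ maps $\Br Z_{K''}$ into $\Br_0Z$.

Now take $(P_v)\in Z(\Ad_K)$ and view it as a point of $Z(\Ad_{K''})$. For $\alpha\in\Br Z_{K''}$ we have
\[
\sum_v\sum_{w\mid v}\inv_w\alpha(P_v)=\sum_v\inv_v(\cores_{K''/K}\alpha)(P_v)=0,
\]
by the reciprocity law for $\Br K$.
\end{proof}

We can now finish the proof of Theorem \ref{thm:base}. The numbers $\rho$ and $\beta$ are topological invariants, so they are the same for all fibres above $U$. Hence one tower $K\subset K'\subset K''$ as in Lemma \ref{lem:brauer} serves for all $u\in\Sigma$. For these $u$, property (CT) shows that $V_u(K'')$ is dense in the non-empty set $V_u(\Ad_{K''})^{\Br}$. The Brauer group of $V_u$ over $K''$ is finite modulo constants, so weak approximation holds away from finitely many places. By (T3), the set $V_u(K'')$ is not thin, and in particular it is Zariski dense in $V_u$.

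If $B(k)$ is Zariski dense, Lemma \ref{lem:sigma} now shows that $V(K'')$ is Zariski dense. If $B(k)$ is not thin, then $\Sigma$ is not thin over $K''$ by Lemma \ref{lem:sigma} and (T2), and so $V(K'')$ is not thin by (T4). \qed

\section{Proof of Theorem \ref{thm:div}: Divisors of almost prime values}\label{s:divisors}

\subsection{Choice of the sieve}
We sieve by rational primes. Let $\qqq_p$ be the product of the primes $\ppp\mid p$ that do not divide $\www$. Say that $p$ \emph{hits} $\x\in\OO^2$ if $F(\x)$ is not coprime to $\qqq_p$. For $F(\x)\neq0$ this means that $p\mid\norm F(\x)^\flat$.

Let $\omega(\ppp)$ be the proportion of points of $(\OO/\ppp)^2$ at which $F$ vanishes. For $\ppp\nmid\www$ we have $\omega(\ppp)\leq N/\norm\ppp\leq1/2$. The points hit by $p$ have density $\omega(p)$ in $\OO^2$, where
\[
1-\omega(p)=\prod_{\ppp\mid\qqq_p}(1-\omega(\ppp)).
\]
We extend $\omega$ multiplicatively to square-free integers. Mertens' theorem for $k$ gives
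\begin{equation}\label{eq:dimension}
\prod_{u\leq p<z}(1-\omega(p))^{-1}\leq C_1\Big(\frac{\log z}{\log u}\Big)^N\qquad(2\leq u<z),
\end{equation}
where $C_1$ depends only on $k$ and $N$.

Write $P(z):=\prod_{p<z}p$ and $\Pi(z):=\prod_{p<z}(1-\omega(p))$. In view of \eqref{eq:dimension}, the fundamental lemma of sieve theory \cite[Lemma 6.8]{FI} provides a number $s_0\geq1$, depending only on $N$ and $C_1$, with the following property. For every $z\geq2$ there are weights $\xi_q^\pm\in[-1,1]$, supported on divisors $q\leq z^{s_0}$ of $P(z)$, such that
\[
\sum_{q\mid a}\xi^-_q\leq\mathbf{1}_{a=1}\leq\sum_{q\mid a}\xi^+_q\qquad\text{for all }a\mid P(z),
\]
and
\[
\sum_q\xi_q^-\omega(q)\geq\tfrac12\Pi(z),\qquad\sum_q\xi_q^+\omega(q)\leq\tfrac32\Pi(z).
\]
We set
\[
\eta:=\frac1{20ms_0},\qquad z:=X^\eta,\qquad C:=\frac{32}{\eta},
\]
so that $z^{s_0}=R^{1/20}$. The constants $\eta$ and $C$ depend only on $k$ and $N$.

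For $\ppp\nmid\www$, the roots of $F_i(s,1)$ modulo $\ppp$ correspond to the primes of $k_i$ of degree one above $\ppp$. Mertens' theorem for the fields $k_i$ therefore gives $\Pi(z)\asymp(\log X)^{-n}$. We shall compare all our counts with
\[
\Xi:=\frac{\vol\DD}{\det(\OO^2)\,\norm\www^2}\,X^2\,\Pi(z)\asymp\frac{X^2}{(\log X)^n}.
\]

\subsection{Sieving in a lattice}

\begin{lemma}\label{lem:sieve}
Let $X$ be sufficiently large. Let $\DDD$ be a balanced linear ideal of $k_i$, possibly $(1)$, whose norm is coprime to $P(z)$. Then the number of $\x\in M(\cP,X)\cap\Lambda(\DDD)$ that are hit by no $p<z$ lies between $\Xi/(3\norm\DDD)$ and $2\Xi/\norm\DDD$.
\end{lemma}

\begin{proof}
Let $w:=\norm\www$. We may assume that $z>w$. Let $q\mid P(z)$ with $q\leq R^{1/20}$. Consider the $\x\in\Lambda(\DDD)$ that are congruent to $(\sigma,\tau)$ modulo $\www$ and are hit by every $p\mid q$. They form a union of cosets of $qw\Lambda(\DDD)$. The conditions defining this set are congruences modulo $\norm\DDD$, modulo $\www$ and modulo the $\qqq_p$, and these moduli are coprime in pairs. Its density in $\OO^2$ is therefore $\omega(q)/(\norm\www^2\,\norm\DDD)$. By Lemma \ref{lem:lattice}(3), the number of its points in $R\DD$ is
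\[
\frac{\Xi}{\Pi(z)\,\norm\DDD}\,\omega(q)\big(1+O(qR^{-1/5})\big).
\]
We multiply by $\xi_q^\pm$ and sum over $q$. The main terms give at least $\Xi/(2\norm\DDD)$ for the lower bound and at most $3\Xi/(2\norm\DDD)$ for the upper bound. The error terms contribute
\[
\ll\frac{\Xi}{\norm\DDD}\cdot\frac{R^{1/10-1/5}}{\Pi(z)}=o\Big(\frac{\Xi}{\norm\DDD}\Big),
\]
uniformly in $\DDD$.
\end{proof}

\subsection{Completion of the proof}
Lemma \ref{lem:sieve} with $\DDD=(1)$ gives at least $\Xi/3$ points of $M(\cP,X)$ that are hit by no $p<z$. If such a point is not in $M^*(\cP,X)$, it is a non-zero point of $\ppp\OO^2$ for some $\ppp\nmid\www$. Then $\ppp\mid F(\x)$, so $\norm\ppp\geq z$. Since $\lambda(\ppp\OO^2)\gg\norm\ppp^{1/m}$, we also have $\norm\ppp\ll X$. By Lemma \ref{lem:lattice}(2), the number of these points is
\[
\ll\sum_{\norm\ppp\geq z}\frac{X^2}{\norm\ppp^2}\ll\frac{X^2}{z}.
\]
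For large $X$ we conclude that
\begin{equation}\label{eq:lower}
\#\cS(X)\geq\Xi/4,
\end{equation}
which is the first assertion of the theorem.

Let $\Gamma:=\Gal(L/k_i)$. For $g\in\Gamma$, let $E(g)$ be the number of pairs $(\x,\DDD)$ with
\[
\x\in\cS(X),\qquad\DDD\mid\AAA_i(\x),\qquad1<\norm\DDD\leq\norm\AAA_i(\x)^{1/2},\qquad[\DDD]=g .
\]
In such a pair, $\DDD$ is linear and $\x\in\Lambda(\DDD)$, by Lemma \ref{lem:ideals}. Moreover, $\norm\DDD$ is coprime to $P(z)$ and is $O(X^{d_i/2})$. For large $X$ the ideal $\DDD$ thus belongs to the set $\mathscr{I}$ of Lemma \ref{lem:artin}.

We apply Lemma \ref{lem:sieve} to the balanced $\DDD$ and Lemma \ref{lem:skew} to the others. With Lemma \ref{lem:artin}, this gives
\[
E(g)\leq2\Xi\sum_{\substack{\DDD\in\mathscr{I}\\ [\DDD]=g}}\frac1{\norm\DDD}+O(X^{39/20})=2\Xi\Big(\frac{2/\eta-1}{\#\Gamma}+o(1)\Big).
\]
By \eqref{eq:lower}, it follows that for large $X$ we have
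\[
E(g)\leq\frac{16}{\eta}\cdot\frac{\#\cS(X)}{\#\Gamma}\qquad\text{for all }g\in\Gamma .
\]

Finally, let $g_0$ be the common value of the symbols $[\AAA_i(\x)]$. Suppose that $\DDD$ is a proper divisor of $\AAA_i(\x)$ with $[\DDD]=g$ and $\norm\DDD>\norm\AAA_i(\x)^{1/2}$. Then the pair $(\x,\AAA_i(\x)\DDD^{-1})$ is counted by $E(g_0g^{-1})$. The quantity in the theorem is therefore at most
\[
E(g)+E(g_0g^{-1})\leq\frac{C\,\#\cS(X)}{\#\Gamma}.
\]
This proves Theorem \ref{thm:div}. \qed

\section{Proof of Theorems \ref{thm:line} and \ref{thm:sums}}\label{s:final}

\subsection{Local solubility at large primes}
We adopt the hypotheses of Theorem \ref{thm:line}. Choose coordinates on $\PP^1$ in which $(1:0)$ is none of the $c_i$. The points $c_i$ are then defined by the forms $F_i$ of an $N$-system, and $k(c_i)\cong k_i$. The next lemma is standard, compare \cite{Sko}.

\begin{lemma}\label{lem:local}
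There is a finite set $S$ of places such that the following holds for all primes $\ppp\notin S$ and all $(s,t)\in\OO^2\smallsetminus\ppp\OO^2$. The fibre $Y_{(s:t)}$ has a point over the unramified extension of $k_\ppp$ of degree $e$. If $\ppp\nmid F(s,t)$, it has a point over $k_\ppp$.
\end{lemma}

\begin{proof}
Extend $Y\to\PP^1_k$ to a flat morphism $\mathscr{Y}\to\PP^1_{\OO_S}$, and let $\mathscr{Y}^0$ be the open set on which this morphism is smooth. The fibres of $\mathscr{Y}^0$ are non-empty and geometrically integral above a dense open subset of $\PP^1_{\OO_S}$. After enlarging $S$, its complement is the union of the closures of finitely many closed points $c$ of $\PP^1_k$.

If $c$ is none of the $c_i$, then $Y_c$ has a non-empty, smooth, geometrically integral open subscheme. After enlarging $S$, this spreads out to an open subscheme of $\mathscr{Y}^0$ above the closure of $c$, with non-empty geometrically integral fibres. If $c=c_i$, the same is true after base change to the $S$-integers of a Galois extension of $k_i$ of degree dividing $e$. All residue degrees in that extension divide $e$.

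Thus the fibre of $\mathscr{Y}^0$ above the reduction of $(s:t)$ contains a geometrically integral open subset. It is defined over $\OO/\ppp$ if $\ppp\nmid F(s,t)$, and over the extension of degree $e$ in any case. These open subsets lie in finitely many families of finite type. By the Lang--Weil estimates they have rational points once $S$ is large enough, and Hensel's lemma lifts these points.
\end{proof}

\subsection{Choice of the triplet}
We prove Theorem \ref{thm:line} with
\[
\epsilon_0:=\frac1{7NC},
\]
where $C$ is the constant of Theorem \ref{thm:div}. Let $\Gamma:=\Gal(K/k)$, and let $\cC\subset\Gamma$ be the set of elements whose order is not divisible by $e$. The group $\Gamma_i:=\Gal(Kk_i/k_i)$ is a subgroup of $\Gamma$ of index at most $3$, so
\begin{equation}\label{eq:small}
\#\cC\leq3\epsilon_0\,\#\Gamma_i<\tfrac12\#\Gamma_i .
\end{equation}
The Artin symbol in $\Gamma_i$ of an ideal of $k_i$ equals the symbol in $\Gamma$ of its norm to $k$.

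Enlarge the set $S$ of Lemma \ref{lem:local} to contain the archimedean places, the set $S_{\mathrm{bad}}$ and the primes that ramify in $K$. Let $v\in S$. As $Y$ is smooth and $Y(k_v)\neq\emptyset$, some smooth fibre has a $k_v$-point. By the implicit function theorem, there is a non-empty open set $U_v\subset\PP^1(k_v)$, containing no zero of $F$, above which every fibre has a $k_v$-point. Choose $\x_v\in k_v^2$ representing a point of $U_v$, with integral coordinates if $v$ is finite.

Let $\rec_v:k_v^\times\to\Gamma$ be the local reciprocity maps, normalised to send uniformisers to Frobenius elements at unramified primes. Put
\[
g_i:=\prod_{v\in S}\rec_v(F_i(\x_v))^{-1}.
\]
Theorem \ref{thm:div} says nothing about the divisor $\AAA_i(\x)$ itself, which may be prime. We therefore move its symbol out of $\cC$ by means of an auxiliary prime.

By \eqref{eq:small}, there is $\phi_i\in\Gamma_i$ with $\phi_i\notin\cC$ and $g_i\phi_i^{-1}\notin\cC$. Chebotarev's theorem over $k_i$ gives distinct primes $\ppp_1,\dots,\ppp_n\notin S$ such that $[\ppp_i]=\phi_i$ and $F_i(s,1)$ has a root modulo $\ppp_i$. This is a simple root of $F(s,1)$. Hence there is a vector $\x_{\ppp_i}\in\OO\times\{1\}$ with
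\[
v_{\ppp_i}(F_i(\x_{\ppp_i}))=1,\qquad v_{\ppp_i}(F_j(\x_{\ppp_i}))=0\quad(j\neq i).
\]

Let $S':=S\cup\{\ppp_1,\dots,\ppp_n\}$. Take $\www$ to be a high power of the product of the primes in $S'$. Choose $(\sigma,\tau)\in\OO^2$ congruent to $\x_\ppp$ modulo $\ppp^{v_\ppp(\www)}$ for all $\ppp\mid\www$. For $v\mid\infty$, let $\DD_v$ be a small ball around $\x_v$. Then $\cP=(\DD,(\sigma,\tau),\www)$ is regular, and every $\x=(s,t)\in M^*(\cP,X)$ satisfies
\[
(s:t)\in U_v\quad(v\in S),\qquad\rec_v(F_i(\x))=\rec_v(F_i(\x_v))\quad(v\in S').
\]
Note that scaling by $X^{1/m}$ affects neither condition at the archimedean places. Moreover, no prime outside $S$ divides both $s$ and $t$. Artin's reciprocity law now gives
\begin{equation}\label{eq:total}
[\AAA_i(\x)]=[F_i(\x)^\flat]=\prod_{v\in S'}\rec_v(F_i(\x))^{-1}=g_i\phi_i^{-1}\notin\cC .
\end{equation}

\subsection{Completion of the proof of Theorem \ref{thm:line}}
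By \eqref{eq:total}, Theorem \ref{thm:div} applies with $L=Kk_i$ for each $i$. For large $X$, the number of $\x\in\cS(X)$ for which some $\AAA_i(\x)$ has a proper divisor with symbol in $\cC$ is at most
\[
\sum_{i=1}^n\#\cC\cdot\frac{C\,\#\cS(X)}{\#\Gamma_i}\leq3NC\epsilon_0\,\#\cS(X)\leq\tfrac12\#\cS(X).
\]

Let $\x=(s,t)$ be one of the remaining points, and let $\ppp\notin S$ divide $F(\x)$. Either $\ppp$ is one of the $\ppp_i$, or, by Lemma \ref{lem:ideals}, it is the norm of a prime divisor of some $\AAA_i(\x)$. That divisor is proper or equal to $\AAA_i(\x)$. In each of these cases $[\ppp]\notin\cC$. Hence every completion of $K$ above $\ppp$ contains the unramified extension of $k_\ppp$ of degree $e$, and $Y_{(s:t)}$ has a point over it by Lemma \ref{lem:local}.

At all other places $v$ of $k$ the fibre has a $k_v$-point, by Lemma \ref{lem:local} or by the choice of $U_v$. Thus $Y_{(s:t)}(\Ad_K)\neq\emptyset$.

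We have found $\gg X^2(\log X)^{-n}$ such vectors $\x$, and they satisfy $H(s:t)\ll X$. Suppose that two of them define the same point of $\PP^1(k)$. Their coordinates generate the same ideal, so they differ by a unit. This unit is bounded at every archimedean place, because $0\notin\DD_v$. Each point of $\PP^1(k)$ therefore occurs $O(1)$ times. Since only finitely many fibres are singular, Theorem \ref{thm:line} follows. \qed

\subsection{Generalised divisor sums}
We now prove Theorem \ref{thm:sums}. Let $L_i$ be obtained from $k_i$ by adjoining the square roots of $G(\theta_i,1)$ for all $G\in\cG_i$, and now let $\Gamma_i:=\Gal(L_i/k_i)$. This extension is abelian and unramified outside $\www$. The forms $G\in\cG_i$ define distinct characters $\chi_G$ of $\Gamma_i$, which generate its character group.

Let $\x\in M^*(\cP,X)$, and let $\DDD\mid\AAA_i(\x)$ have norm $\ddd$ to $k$. Then $G(\x)\equiv t^{\deg G}G(\theta_i,1)$ modulo $\DDD$, the degree of $G$ is even, and $t$ is invertible modulo $\DDD$. By Lemma \ref{lem:ideals} we obtain
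\[
\left(\frac{G(\x)}{\ddd}\right)=\chi_G([\DDD]).
\]
In particular, \eqref{eq:adm} says that $[\AAA_i(\x)]=1$, so Theorem \ref{thm:div} applies to $L_i$.

As $\cP$ is regular, we have $\norm\AAA_i(\x)\asymp X^{d_i}$. For large $X$ and $\x\in\cS(X)$, the ideal $\AAA_i(\x)$ is therefore not $(1)$, and it has at most $4/\eta$ prime factors, counted with multiplicity. It follows that
\[
r_i(\x):=\sum_{\ddd\mid F_i(\x)^\flat}\left(\frac{G_i(\x)}{\ddd}\right)=2+\sum_{\substack{\DDD\mid\AAA_i(\x)\\ \DDD\text{ proper}}}\chi_{G_i}([\DDD]),\qquad0\leq r_i(\x)\leq2^{4/\eta}.
\]

For $0\leq i\leq n$ put $T_i:=\sum_{\x\in\cS(X)}r_1(\x)\cdots r_i(\x)$, so that $T_0=\#\cS(X)$. Fix $G_1,\dots,G_{i-1}$. Then
\begin{equation}\label{eq:step}
T_i=2T_{i-1}+\sum_{g\in\Gamma_i}a(g)\chi_{G_i}(g),
\end{equation}
where $a(g)$ is the sum of $r_1(\x)\cdots r_{i-1}(\x)$ over the pairs $(\x,\DDD)$ counted in Theorem \ref{thm:div}. The numbers $a(g)$ do not depend on $G_i$. With $A:=2^{8N/\eta}C^2$, that theorem gives $|a(g)|\leq A^{1/2}T_0/\#\Gamma_i$. By Parseval's identity,
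\[
\sum_{G\in\cG_i}\Big|\sum_{g\in\Gamma_i}a(g)\chi_G(g)\Big|^2\leq\#\Gamma_i\sum_{g\in\Gamma_i}|a(g)|^2\leq AT_0^2 .
\]
Hence the last sum in \eqref{eq:step} has absolute value at most $T_0$ for all but at most $A$ choices of $G_i$.

Apart from a proportion at most $A\sum_i1/\#\cG_i$ of the tuples, we thus have $T_i\geq2T_{i-1}-T_0$ for all $i$. By induction, $T_n\geq T_0$. All summands of $D(G_1,\dots,G_n;X)$ are non-negative, so this sum is at least $T_n$. This proves Theorem \ref{thm:sums}. \qed

\begin{proof}[Proof of Corollary \ref{cor:torsor}]
Take $(\sigma,\tau)=(1,0)$, let each $\DD_v$ be a small ball around $(1,0)$, and let $\www$ be a high power of the product of the primes that lie in $S_{\mathrm{bad}}$ or divide $2a$ for some $a\in\bigcup_i\cG_i$. Then $\cP$ is regular. For $\x\in M^*(\cP,X)$, each $F_i(\x)$ is a square in $k_v$ at all archimedean $v$ and all $v\mid\www$. Hilbert's reciprocity law gives \eqref{eq:adm} for the constant forms $a\in\cG_i$.

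There are only finitely many sets of tuples, so the exceptional set of Theorem \ref{thm:sums} is the same along some sequence $X\to\infty$. Let $(a_i)$ lie outside it. Along this sequence we have $T_n\geq T_0$. As the $r_i$ are bounded on $\cS(X)$, there are $\gg X^2(\log X)^{-n}$ points $\x$ with $r_i(\x)>0$ for all $i$. A plane curve contains only $O(X)$ points of $M(\cP,X)$, so these $\x$ are Zariski dense in $\mathbb{A}^2$.

If $r_i(\x)>0$, every prime $\ppp\nmid\www$ at which $a_i$ is not a square divides $F_i(\x)$ to an even power. Hence $y^2-a_iz^2=F_i(\x)$ is soluble at all places, and therefore over $k$. The $k$-points of this conic are then Zariski dense in it, and the corollary follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} N. Achenjang and K. Woo, \emph{Prime values of linear forms and a quadratic form: one proof and two arithmetic applications}, arXiv:2611.16062.

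\bibitem{BFP} L. Bary-Soroker, A. Fehm and S. Petersen, \emph{On varieties of Hilbert type}, Ann. Inst. Fourier \textbf{64} (2014), 1893--1901.

\bibitem{BT} F. Bogomolov and Yu. Tschinkel, \emph{On the density of rational points on elliptic fibrations}, J. reine angew. Math. \textbf{511} (1999), 87--93.

\bibitem{Bor} M. Borovoi, \emph{The Brauer--Manin obstructions for homogeneous spaces with connected or abelian stabilizer}, J. reine angew. Math. \textbf{473} (1996), 181--194.

\bibitem{BMS} T. D. Browning, L. Matthiesen and A. N. Skorobogatov, \emph{Rational points on pencils of conics and quadrics with many degenerate fibers}, Ann. of Math. \textbf{180} (2014), 381--402.

\bibitem{BS} T. D. Browning and E. Sofos, \emph{Counting rational points on quartic del Pezzo surfaces with a rational conic}, Math. Ann. \textbf{373} (2019), 977--1016.

\bibitem{Cam} F. Campana, \emph{Orbifolds, special varieties and classification theory}, Ann. Inst. Fourier \textbf{54} (2004), 499--630.

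\bibitem{ChT} I. Cheltsov and Yu. Tschinkel, \emph{Potential density of rational points on sextic double solids}, arXiv:2610.07479.

\bibitem{CTSSD} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc and P. Swinnerton-Dyer, \emph{Intersections of two quadrics and Ch\^atelet surfaces, I and II}, J. reine angew. Math. \textbf{373} (1987), 37--107, and \textbf{374} (1987), 72--168.

\bibitem{CZ} P. Corvaja and U. Zannier, \emph{On the Hilbert property and the fundamental group of algebraic varieties}, Math. Z. \textbf{286} (2017), 579--602.

\bibitem{Dan} S. Daniel, \emph{On the divisor-sum problem for binary forms}, J. reine angew. Math. \textbf{507} (1999), 107--129.

\bibitem{DJR} J. Diller, L. Ji and E. Riedl, \emph{Nonexistence of degree two rational multisections of conic bundles over the plane}, arXiv:2609.00185.

\bibitem{FLS} C. Frei, D. Loughran and E. Sofos, \emph{Rational points of bounded height on general conic bundle surfaces}, Proc. London Math. Soc. \textbf{117} (2018), 407--440.

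\bibitem{FS} C. Frei and E. Sofos, \emph{Generalised divisor sums of binary forms over number fields}, J. Inst. Math. Jussieu \textbf{19} (2020), 137--173.

\bibitem{FS2} C. Frei and E. Sofos, \emph{Random conic bundle surfaces satisfy the Hasse principle}, arXiv:2604.07047.

\bibitem{FI} J. Friedlander and H. Iwaniec, \emph{Opera de cribro}, Amer. Math. Soc. Colloq. Publ. \textbf{57}, 2010.

\bibitem{GHS} T. Graber, J. Harris and J. Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem{HSW} Y. Harpaz, A. N. Skorobogatov and O. Wittenberg, \emph{The Hardy--Littlewood conjecture and rational points}, Compos. Math. \textbf{150} (2014), 2095--2111.

\bibitem{HT} J. Harris and Yu. Tschinkel, \emph{Rational points on quartics}, Duke Math. J. \textbf{104} (2000), 477--500.

\bibitem{Irv} A. J. Irving, \emph{Cubic polynomials represented by norm forms}, J. reine angew. Math. \textbf{723} (2017), 217--250.

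\bibitem{Kai} W. Kai, \emph{Linear patterns of prime elements in number fields}, arXiv:2306.16983.

\bibitem{Kol} J. Koll\'ar, \emph{Conic bundles that are not birational to numerical Calabi--Yau pairs}, \'Epijournal G\'eom. Alg\'ebrique \textbf{1} (2017).

\bibitem{KM} J. Koll\'ar and M. Mella, \emph{Quadratic families of elliptic curves and unirationality of degree $1$ conic bundles}, Amer. J. Math. \textbf{139} (2017), 915--936.

\bibitem{Lia} Y. Liang, \emph{Arithmetic of $0$-cycles on varieties defined over number fields}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{46} (2013), 35--56.

\bibitem{MM} A. Massarenti and M. Mella, \emph{On the birational geometry of conic bundles over the projective space}, Math. Nachr., doi:10.1002/mana.202300156.

\bibitem{SerreMW} J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, 3rd ed., Vieweg, 1997.

\bibitem{SerreT} J.-P. Serre, \emph{Topics in Galois theory}, 2nd ed., A K Peters, 2008.

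\bibitem{Shu} A. Shute, \emph{Polynomials represented by norm forms via the beta sieve}, arXiv:2209.08949.

\bibitem{Sko} A. N. Skorobogatov, \emph{Descent on fibrations over the projective line}, Amer. J. Math. \textbf{118} (1996), 905--923.

\end{thebibliography}

\end{document}
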